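\documentclass[a4paper,11pt]{scrartcl}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[UKenglish]{babel}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\conv}{conv}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NP}{\textsf{\textup{NP}}}
\newcommand{\UGC}{\textsf{\textup{UGC}}}
\newcommand{\maxand}{\textsf{\textup{Max-And}}}
\newcommand{\maxandeven}{\textsf{\textup{Max-And-Even}}}
\newcommand{\maxPCSP}{\textsf{\textup{Max-PCSP}}}

\declaretheorem{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{corollary}
\declaretheorem[sibling=theorem,style=definition]{definition}

\title{Maximum And-~vs.~Even-SAT\\ over Arbitrary Finite Domains}
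\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call a clause \emph{strongly satisfied} if it has no false literal, and \emph{weakly satisfied} if it has an even number of them. Nakajima and \v{Z}ivn\'y proved that if $\rho$ Boolean clauses can be strongly satisfied, then $\rho$ clauses can be weakly satisfied in polynomial time. We determine exactly when this remains true for variables over an arbitrary finite domain and literals $x\in S$, with $S$ taken from an arbitrary family $\cS$ of sets. The answer depends on a Helly-type number $h\geq 2$ of $\cS$: the problem is solvable in polynomial time if $h=2$, and is \NP-hard otherwise. The tractable cases include the literals $x=a$ and $a\leq x\leq b$ over domains of any size.

For every $\cS$, our algorithm approximates the number of satisfied clauses within $h/(2h-2)$ and the number of unsatisfied clauses within $h/2$, with no loss on unit clauses. Under the Unique Games Conjecture, neither guarantee can be improved for any family with $h\geq3$.
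\end{abstract}

\section{Introduction}\label{sec:intro}

In the \maxand{} problem we are given conjunctions of Boolean literals, called clauses, and wish to satisfy as many as possible. Clauses of length two already express the maximum directed cut problem, so \maxand{} is \NP-hard. Nakajima and \v{Z}ivn\'y~\cite{NZ-even} found a relaxation of the goal under which the optimum can be matched exactly. If some assignment makes all literals true in $\rho$ clauses, then their polynomial-time algorithm finds an assignment under which at least $\rho$ clauses have an even number of false literals. They call this problem \maxandeven. Their proof rests on the half-integrality of a linear program (LP), and they ask to which other problems it applies.

Over a larger domain, a literal is a statement $x\in S$, and there are many natural choices of the permitted sets $S$. One may allow $x=a$, or $x\neq a$, or $a\leq x\leq b$, or all sets. Half-integrality fails already for the first of these. Take two variables $x,x'$ over a domain of size $q\geq3$, and all $q^2$ clauses $\{x=a,\,x'=b\}$. In the natural LP, uniform distributions have value $q$, while half-integral ones have value at most $2$. We show that the theorem of~\cite{NZ-even} nevertheless extends to these literals, and we find all the families of literals to which it extends.

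\paragraph{Our results.}
Let $D$ be a non-empty finite set and $\cS$ a family of subsets of $D$. A \emph{literal} is an expression $x\in S$, where $x$ is a variable and $S\in\cS$. It is true under an assignment $c$ of elements of $D$ to the variables if $c(x)\in S$. A \emph{clause} is a set of literals on distinct variables. It may have any length, including zero, and it is a \emph{unit} clause if it has length one. A clause is \emph{strongly satisfied} if none of its literals is false, and \emph{weakly satisfied} if the number of its false literals is even.

\begin{definition}[$\maxandeven(\cS)$]
The input is a multiset of $m$ clauses. Let $\rho$ be the largest number of them that one assignment can strongly satisfy. The task is to weakly satisfy at least $\rho$ of them.
\end{definition}

The problem of~\cite{NZ-even} is the case $D=\{-1,+1\}$ and $\cS=\{\{-1\},\{+1\}\}$. Its clauses may repeat variables, but as observed there, this makes no difference: one discards clauses with opposite literals and cancels equal literals in pairs.

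For $d\in D$, let $\phi(d)\in\{0,1\}^{\cS}$ be the vector that records which sets contain $d$. For non-negative weights $w\in\QQ^{\cS}$, let $F_w$ be the set of all $d\in D$ that maximise $w\cdot\phi(d)$. We call the sets $F_w$ \emph{peaks}. They are the sets to which a variable can be confined by adding many unit clauses. Note that $D=F_0$ is a peak.

\begin{definition}
An \emph{obstruction of size $r$} in a peak $F$ is a collection of $r$ sets from $\cS$ that have no common element in $F$, although any $r-1$ of them do. We write $h(\cS)$ for the least integer $h\geq2$ such that no peak has an obstruction of size greater than $h$.
\end{definition}

Thus $h(\cS)=2$ if and only if the restriction of $\cS$ to every peak has the Helly property. Our main result says that this is the boundary of tractability.

\begin{restatable}{theorem}{thmMain}\label{thm:main}
If $h(\cS)=2$, then $\maxandeven(\cS)$ has a deterministic polynomial-time algorithm. Otherwise it is \NP-hard. Given $D$ and $\cS$, one can decide in polynomial time which case holds.
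\end{restatable}

The criterion is easy to apply. A \emph{comatching} of size $r$ consists of elements $d_1,\dots,d_r\in D$ and sets $S_1,\dots,S_r\in\cS$ such that $d_i\in S_j$ exactly when $i\neq j$.

\begin{corollary}\label{cor:comatching}
If $\cS$ has no comatching of size three, then $\maxandeven(\cS)$ is solvable in polynomial time. If $\cS$ has one and contains all singletons, then the problem is \NP-hard.
\end{corollary}

\begin{proof}
An obstruction $S_1,\dots,S_r$ in $F$ yields a comatching: take $d_i\in F\cap\bigcap_{j\neq i}S_j$. If $r\geq3$, this contains a comatching of size three. Conversely, if $\cS$ contains all singletons, then every non-empty subset of $D$ is a peak, and a comatching is an obstruction in the peak $\{d_1,\dots,d_r\}$.
\end{proof}

Hence the problem is tractable for the literals $x=a$, which for $|D|=2$ is the main theorem of~\cite{NZ-even}. It is also tractable for intervals of a linear order, for laminar families, and for the edges of a triangle-free graph.

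Two examples on $D=\{0,1,2\}^2$ show why peaks are needed in Theorem~\ref{thm:main}. Axis-parallel rectangles have the Helly property on $D$, but they give an \NP-hard problem, since the midpoints of the four sides belong to a comatching. Axis-parallel half-planes have the same comatching, but they give a tractable problem, since all their peaks are Cartesian products.

The tractable half of Theorem~\ref{thm:main} is the case $h=2$ of an algorithm that works for every family. Let $\ell$ be the number of non-unit clauses of an instance. For an assignment $c$, let $u(c)$ and $s(c)$ be the numbers of unit and of non-unit clauses that $c$ strongly satisfies. Define
\[
A(\alpha)=\max_c\,\bigl(u(c)+\alpha\, s(c)\bigr),
\qquad
B(\kappa)=\max_c\,\bigl(u(c)+\ell-\kappa\,(\ell-s(c))\bigr).
\]
These are the targets for approximating the satisfied clauses within $\alpha\leq1$, and the unsatisfied clauses within $\kappa\geq1$, when no loss is allowed on unit clauses. We have $A(1)=B(1)=\rho$.

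\begin{restatable}{theorem}{thmAlg}\label{thm:alg}
There is a deterministic polynomial-time algorithm that, given $D$, $\cS$ and a multiset of clauses, weakly satisfies at least
\[
\max\Bigl\{A\Bigl(\frac{h}{2h-2}\Bigr),\,B\Bigl(\frac h2\Bigr)\Bigr\}
\;\geq\;
\max\Bigl\{\frac{h}{2h-2}\,\rho,\; m-\frac h2\,(m-\rho)\Bigr\}
\]
of the clauses, where $h=h(\cS)$.
\end{restatable}

Under Khot's Unique Games Conjecture (\UGC)~\cite{Khot}, both constants are optimal for each hard family. A proof of the conjecture has recently appeared as a preprint~\cite{OpenAI}. We keep it as an explicit hypothesis, and Theorems~\ref{thm:main} and~\ref{thm:alg} do not use it.

\begin{restatable}{theorem}{thmHard}\label{thm:hard}
Assume the \UGC. Fix $\cS$ with $h=h(\cS)\geq3$, and constants $\frac{h}{2h-2}<\alpha\leq1$ and $1\leq\kappa<\frac h2$. It is \NP-hard to weakly satisfy at least $A(\alpha)$ clauses, and it is \NP-hard to weakly satisfy at least $B(\kappa)$ clauses. If $D$ itself has an obstruction of size $h$, then the same holds for the targets $\alpha\rho$ and $m-\kappa(m-\rho)$.
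\end{restatable}

For example, suppose that $|D|=q\geq3$ and that the literals are all statements $x\neq a$, or all statements $x\in S$ with $S\subseteq D$. The sets $D\setminus\{a\}$ form an obstruction in $D$, and $h=q$. So the optimal approximation ratio in the ordinary sense is exactly $q/(2q-2)$.

\paragraph{Related work.}
The problems above are maximum promise constraint satisfaction problems (\maxPCSP{}s), with constraints of unbounded arity. The closest earlier result is the Boolean theorem of~\cite{NZ-even}, and we know of no previous extension of it to larger domains. Nakajima and \v{Z}ivn\'y also classified, under the \UGC, the \maxPCSP{}s on undirected graphs~\cite{NZ-graphs}. The general theory of Raghavendra~\cite{Raghavendra} does not give our results: it concerns bounded arity, loses an additive $\epsilon$, and does not identify the optimal ratio explicitly.

Literals of the form $x\in S$ are standard in many-valued logic, where they are called signed literals~\cite{BHM}. Chepoi, Creignou, Hermann and Salzer~\cite{CCHS} proved that 2-SAT with such literals is tractable if $\cS$ has the Helly property, and \NP-complete otherwise. The example of rectangles shows that our boundary is a different one.

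Several ingredients of our proofs are classical. Lemma~\ref{lem:centre} is modelled on the derivation of the centrepoint theorem from Helly's theorem, and Lemma~\ref{lem:decomp} on the constructive proof of Carath\'eodory's theorem. Rounding with a shared random threshold was applied to Min-SAT by Bertsimas, Teo and Vohra~\cite{BTV}. On the Boolean domain, our correlated rounding amounts to choosing a random half-integral point and completing it as in~\cite{NZ-even}. Our reduction extends the correspondence between Min-SAT and vertex cover due to Marathe and Ravi~\cite{MR}. The test for $h(\cS)=2$ adapts the characterisation of Helly families by Berge and Duchet; see the survey~\cite{DPS}.

\section{\texorpdfstring{Algorithm from Theorem~\ref{thm:alg}}{Algorithm from Theorem 5}}\label{sec:alg}

Throughout this section $h=h(\cS)$. The \emph{profile} of a probability distribution $\mu$ on $D$ is the vector $(\mu(S))_{S\in\cS}$. The profiles form the polytope $P=\conv\phi(D)$. A profile is \emph{maximal} if no other profile is at least as large in every coordinate.

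The algorithm solves an LP that gives each variable a maximal profile. It then writes each profile as an average of distributions indexed by $\theta\in[0,1)$. Each literal is certainly true while $\theta$ is below some threshold, and is false with probability at least $1/h$ from that threshold on. Finally, all variables are sampled using the same $\theta$.

For $y\in P$, let $Q(y)$ be the smallest face of $P$ containing $y$, and let $F(y)=\{d\in D\mid\phi(d)\in Q(y)\}$. Then $Q(y)=\conv\phi(F(y))$, and $y$ lies in the relative interior of $Q(y)$. Hence $d\in F(y)$ if and only if some distribution with profile $y$ gives $d$ positive mass, and so $F(y)$ can be computed by LP. We call a peak \emph{positive} if it equals $F_w$ for some $w$ with all coordinates strictly positive.

\begin{lemma}\label{lem:peaks}
\textup{(i)} Let $F$ be a positive peak and let $z\in\QQ^{\cS}$ have coordinates of any sign. The maximisers of $z\cdot\phi(d)$ over $d\in F$ form a positive peak.

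\textup{(ii)} If $y$ is a rational maximal profile, then $F(y)$ is a positive peak.
\end{lemma}

\begin{proof}
For (i), write $F=F_w$ with $w$ strictly positive. For a large enough integer $M$, the vector $Mw+z$ is strictly positive and $F_{Mw+z}$ is the set in question.

For (ii), maximality means that the LP $\max\{\mathbf 1\cdot y'\mid y'\in P,\ y'\geq y\}$ has value $\mathbf 1\cdot y$. By duality, there is a rational $v\geq0$ with $\mathbf 1\cdot y'+v\cdot(y'-y)\leq\mathbf 1\cdot y$ for all $y'\in P$. So $y$ maximises $w\cdot y'$ over $P$, where $w=\mathbf 1+v$. It follows that $F(y)\subseteq F_w$. Now choose a rational $z$ whose set of maximisers over $P$ is $Q(y)$, and apply (i) to $F_w$ and $z$.
\end{proof}

The next lemma is where the Helly number enters.

\begin{lemma}\label{lem:centre}
For every positive peak $F$, there is a distribution $\nu$ on $F$ such that $\nu(S)\leq1-1/h$ for all $S\in\cS$ with $F\not\subseteq S$. It can be computed from $F$ and $\cS$ in polynomial time, without knowing $h$.
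\end{lemma}

\begin{proof}
Let $\cT=\{S\in\cS\mid F\not\subseteq S\}$. If $\cT$ is empty, any point mass on $F$ will do. Otherwise, use LP to find a distribution $\nu$ on $F$ that minimises $p=\max_{S\in\cT}\nu(S)$. The uniform distribution shows that $p<1$.

By the minimax theorem, there is a rational probability vector $\lambda$, supported on $\cT$, such that $\lambda\cdot\phi(d)\geq p$ for all $d\in F$. Then
\[
p\leq\sum_{d\in F}\nu(d)\,\lambda\cdot\phi(d)=\sum_{S\in\cT}\lambda_S\,\nu(S)\leq p.
\]
Therefore $\nu(S)=p$ whenever $\lambda_S>0$, and $\nu$ is supported on $F'=\{d\in F\mid\lambda\cdot\phi(d)=p\}$. The set $F'$ is a peak, by Lemma~\ref{lem:peaks}(i) with $z=-\lambda$.

Since $p<1$, no element of $F'$ lies in all the sets $S$ with $\lambda_S>0$. These sets thus include an obstruction in $F'$, which has at most $h$ members. The complements of its members cover $F'$, and each has $\nu$-measure $1-p$. Hence $1\leq h(1-p)$, as required.
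\end{proof}

Applying Lemma~\ref{lem:centre} along a chain of faces gives our substitute for half-integrality.

\begin{lemma}\label{lem:decomp}
Given a rational maximal profile $y$, one can compute in polynomial time, without knowing $h$, distributions $(\nu_\theta)_{\theta\in[0,1)}$ on $D$ and thresholds $a_S\in[0,1]$ such that, for every $S\in\cS$,
\begin{equation}\label{eq:decomp}
\int_0^1\nu_\theta(S)\,d\theta=y_S,
\qquad
\nu_\theta(S)=1\ \text{ if }\theta<a_S,
\qquad
\nu_\theta(S)\leq1-\frac1h\ \text{ if }\theta\geq a_S.
\end{equation}
The map $\theta\mapsto\nu_\theta$ is a step function with at most $|D|$ steps.
\end{lemma}

\begin{proof}
We construct maximal profiles $y_1=y,y_2,\dots$ as follows. Given $y_i$, put $Q_i=Q(y_i)$ and $F_i=F(y_i)$. By Lemma~\ref{lem:peaks}(ii), $F_i$ is a positive peak. Let $\nu^i$ be the distribution on $F_i$ from Lemma~\ref{lem:centre}, and let $z_i\in Q_i$ be its profile. If $z_i=y_i$, stop. Otherwise, let $y_{i+1}$ be the last point of $Q_i$ on the ray from $z_i$ through $y_i$.

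All points of $Q_i$ maximise a linear function with strictly positive coefficients over $P$, so $y_{i+1}$ is maximal. As $y_i$ is in the relative interior of $Q_i$, it lies strictly between $z_i$ and $y_{i+1}$. As $y_{i+1}$ is on the relative boundary, $Q_{i+1}$ is a proper face of $Q_i$, and $F_{i+1}\subsetneq F_i$. So the process stops at some step $r\leq|D|$, and unwinding it gives
\[
y=\sum_{i=1}^r\gamma_iz_i,\qquad\text{where }\gamma_i>0\text{ and }\sum_{i=1}^r\gamma_i=1.
\]

Divide $[0,1)$, from left to right, into half-open intervals of lengths $\gamma_r,\gamma_{r-1},\dots,\gamma_1$. On the interval corresponding to $\gamma_i$, set $\nu_\theta=\nu^i$. This gives the first condition in~\eqref{eq:decomp}. Since $F_r\subseteq\dots\subseteq F_1$, the intervals with $F_i\subseteq S$ make up an initial segment $[0,a_S)$, on which $\nu_\theta(S)=1$. On the other intervals, Lemma~\ref{lem:centre} gives $\nu_\theta(S)\leq1-1/h$.

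Each step consists of polynomially many LPs, so it remains to bound the bit size of the profiles $y_i$. Each $z_i$ has polynomial size, because it is computed from $F_i$ and $\cS$ alone. For $i<r$, the point $z_i$ is outside the affine hull of $Q_{i+1}$. Otherwise $y_i$ would lie in that affine hull, and hence in the face $Q_{i+1}$. Since $z_{i+1},\dots,z_r\in Q_{i+1}$, the points $z_1,\dots,z_r$ are affinely independent. So $(\gamma_i)$ is the unique solution of a linear system of polynomial size, and has polynomial size by Cramer's rule. The same then holds for $y_i=\sum_{j\geq i}\gamma_jz_j/\sum_{j\geq i}\gamma_j$.
\end{proof}

Suppose now that every variable $x$ has a rational distribution $\mu_x$ with a maximal profile. Let $(\nu_{x,\theta})$ be the distributions that Lemma~\ref{lem:decomp} provides for this profile. We use two random assignments.
\begin{itemize}
\item \emph{Correlated rounding} draws one uniform $\theta\in[0,1)$, and then draws each variable $x$ from $\nu_{x,\theta}$, independently given $\theta$.
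\item \emph{Independent rounding} draws each variable $x$ independently from $\mu_x$.
\end{itemize}
For a clause $C$, let $t_C$ be the minimum of $\mu_x(S)$ over the literals $x\in S$ of $C$, with $t_C=1$ if $C$ is empty. Both roundings satisfy a unit clause $C$ with probability exactly $t_C$.

\begin{lemma}\label{lem:round}
A clause $C$ is weakly satisfied with probability at least
\begin{enumerate}
\item[\textup{(a)}] $1-\frac h2(1-t_C)$ under correlated rounding;
\item[\textup{(b)}] $t_C/(h-1)$ under correlated rounding;
\item[\textup{(c)}] $\min\{t_C,\frac12\}$ under independent rounding.
\end{enumerate}
\end{lemma}

\begin{proof}
The empty clause is always weakly satisfied, so let $C=\{x_1\in S_1,\dots,x_k\in S_k\}$ with $k\geq1$. Let $a_i$ be the threshold of $S_i$ in the decomposition for $x_i$, and order the literals so that $a_1\leq\dots\leq a_k$. Given $\theta$, the literals are independent, since their variables are distinct. The $i$-th is false with probability $f_i(\theta)=1-\nu_{x_i,\theta}(S_i)$, and $\int_0^1f_i\leq1-t_C$.

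For (a), let $o_i(\theta)$ be the probability, given $\theta$, that an odd number of the literals $i,\dots,k$ are false, and put $o_{k+1}=0$. Then
\[
o_i=f_i+(1-2f_i)\,o_{i+1}\leq f_i+\Bigl(1-\frac2h\Bigr)o_{i+1}.
\]
Indeed, if $\theta\geq a_i$, then $f_i(\theta)\geq1/h$. If $\theta<a_i$, then all later literals are certainly true, so $o_{i+1}(\theta)=0$. Integrating over $\theta$ and iterating, we obtain
\[
\int_0^1o_1(\theta)\,d\theta\leq(1-t_C)\sum_{j=0}^{k-1}\Bigl(1-\frac2h\Bigr)^j\leq\frac h2(1-t_C).
\]

For (b), put $g(\theta)=1-f_1(\theta)$. If $\theta<a_1$, then all literals are true. If $\theta\geq a_1$, then $g\leq1-1/h$, and so $1-g\geq g/(h-1)$. Whatever the values of the other literals, one of the two truth values of the first literal weakly satisfies $C$. So $C$ is weakly satisfied with probability at least $\min\{g,1-g\}\geq g/(h-1)$. Thus the lower bound $g(\theta)/(h-1)$ holds for every $\theta$, and (b) follows from $\int_0^1g\geq t_C$.

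For (c), the probability equals $\frac12+\frac12\prod_i(2\mu_{x_i}(S_i)-1)$. If no factor is negative, this is at least $\frac12$. If the $i$-th factor is negative, then the product is at least that factor, and the probability is at least $\mu_{x_i}(S_i)\geq t_C$.
\end{proof}

We can now assemble the algorithm.

\thmAlg*

\begin{proof}
Put $\alpha=h/(2h-2)$ and $\kappa=h/2$. The displayed inequality holds because $\alpha\leq1\leq\kappa$. An obstruction of size $r$ gives $r$ distinct elements of $D$, so $h\leq\max\{2,|D|\}$. We may therefore assume that $h$ is known: we run the algorithm for every candidate value and keep the best assignment.

For $\beta\in\{\alpha,\kappa\}$, find distributions $\mu_x$ that maximise
\begin{equation}\label{eq:lp}
\sum_{C\text{ unit}}t_C+\beta\sum_{C\text{ non-unit}}t_C.
\end{equation}
This is an LP, with constraints $t_C\leq1$ and $t_C\leq\mu_x(S)$ for the literals $x\in S$ of $C$. Point masses show that its value is at least $u(c)+\beta s(c)$ for every assignment $c$. Next, replace each $\mu_x$ by a distribution $\mu$ that maximises $\sum_S\mu(S)$ subject to $\mu(S)\geq\mu_x(S)$ for all $S\in\cS$. This makes all profiles maximal and does not decrease~\eqref{eq:lp}.

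For $\beta=\kappa$, apply correlated rounding. By Lemma~\ref{lem:round}(a), the expected number of weakly satisfied clauses is at least
\[
\sum_{C\text{ unit}}t_C+\sum_{C\text{ non-unit}}(1-\kappa+\kappa t_C)\geq B(\kappa).
\]

For $\beta=\alpha$, apply correlated rounding with probability $1/(h-1)$, and independent rounding otherwise. If $t_C\geq\frac12$, then by (a) and (c) the clause $C$ is weakly satisfied with probability at least
\[
\frac1{h-1}\Bigl(1-\frac h2(1-t_C)\Bigr)+\frac{h-2}{h-1}\cdot\frac12=\alpha t_C.
\]
If $t_C<\frac12$, then by (b) and (c) the probability is at least
\[
\Bigl(\frac1{(h-1)^2}+\frac{h-2}{h-1}\Bigr)t_C=\Bigl(\alpha+\frac{(h-2)(h-3)}{2(h-1)^2}\Bigr)t_C\geq\alpha t_C,
\]
because $h$ is an integer. Unit clauses are satisfied with probability $t_C$, so the expected number of weakly satisfied clauses is at least $A(\alpha)$.

It remains to remove the randomness. Each step function $\theta\mapsto\nu_{x,\theta}$ has at most $|D|$ steps. Hence each of our random assignments is a mixture of polynomially many explicit product distributions, and one of these has expected value at least that of the mixture. Under a product distribution, the expected value is computed exactly by the formula in the proof of Lemma~\ref{lem:round}(c), and this remains so when some variables are fixed. We apply the method of conditional expectations to each product distribution, for both values of $\beta$, and return the best assignment found.
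\end{proof}

\section{\texorpdfstring{Hardness from Theorems~\ref{thm:main} and~\ref{thm:hard}}{Hardness from Theorems 3 and 6}}\label{sec:hard}

We reduce from vertex cover in $k$-uniform hypergraphs with vertex weights. We write $\tau$ for the least weight of a set of vertices that meets every edge. We use the following known results, in which $k$ and $\epsilon>0$ are fixed.
\begin{enumerate}
\item[(K1)] It is \NP-hard to approximate $\tau$ within $1+\sqrt2-\epsilon$ for $k=3$ (Karthik and Minzer~\cite{KM}), and within $k-1-\epsilon$ for $k\geq4$ (Dinur, Guruswami, Khot and Regev~\cite{DGKR}). In particular, the factor $2.4$ is \NP-hard for every $k\geq3$.
\item[(K2)] Under the \UGC, for $k$-uniform hypergraphs with $n$ vertices of weight one, it is \NP-hard to distinguish $\tau\leq(1/k+\epsilon)n$ from $\tau\geq(1-\epsilon)n$ (Khot and Regev~\cite{KR}; see also Bansal and Khot~\cite{BK}).
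\item[(K3)] Given a finite set $E$, one can construct in polynomial time a non-empty multiset $\cR$ of subsets of $E$ such that every non-empty $X\subseteq E$ has odd intersection with at least $(\frac12-\epsilon)|\cR|$ members of $\cR$ (Naor and Naor~\cite{NN}).
\end{enumerate}

One reduction serves for both theorems. Its clauses are of two kinds, which we call guards and tests.

\begin{lemma}\label{lem:reduction}
Fix $\cS$, a peak $F$ with an obstruction of size $k\geq3$, and $0<\epsilon<\frac12$. Let $H=(V,E)$ be a $k$-uniform hypergraph with positive integer vertex weights of total $W$. In time polynomial in $|E|$ and $W$, one can construct integers $U\geq0$ and $N\geq1$, and an instance consisting of unit guards and $NW$ tests, with the following properties.
\begin{enumerate}
\item[\textup{(a)}] Some assignment satisfies $U$ guards and strongly satisfies at least $N(W-\tau)$ tests.
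\item[\textup{(b)}] If an assignment weakly satisfies at least $U+N(W-b)$ clauses, where $b\leq W$, then it yields in polynomial time a vertex cover of weight at most $b/(\frac12-\epsilon)$.
\end{enumerate}
If $F=D$, then there are no guards and $U=0$.
\end{lemma}

\begin{proof}
Write $F=F_w$ with $w$ integral, taking $w=0$ if $F=D$. Let $S_1,\dots,S_k$ be the obstruction, and choose $d_i\in F\cap\bigcap_{j\neq i}S_j$ for each $i$. Order the vertices of each edge arbitrarily. The instance has one variable $x_e$ for each edge $e$. For a vertex $v$, define the clause
\[
C_v=\{\,x_e\in S_i\mid v\text{ is the $i$-th vertex of }e\,\}.
\]
Take $\cR$ from (K3) and let $N=|\cR|$. For $R\in\cR$, let $C_{v,R}$ consist of the literals of $C_v$ whose variable $x_e$ has $e\in R$.

The tests are the clauses $C_{v,R}$ for $v\in V$ and $R\in\cR$, each repeated as many times as the weight of $v$. The guards are $Kw_S$ copies of the unit clause $\{x_e\in S\}$ for every $e\in E$ and $S\in\cS$, where $K=NW+1$. Put $U=K|E|\max_dw\cdot\phi(d)$. An assignment satisfies exactly $U$ guards if all its values lie in $F$, and at most $U-K$ guards otherwise.

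For (a), take a vertex cover $T$ of weight $\tau$. For each edge $e$, choose $i$ such that the $i$-th vertex of $e$ is in $T$, and assign $d_i$ to $x_e$. A vertex of $e$ outside $T$ has a position $j\neq i$, and $d_i\in S_j$. So for every $v\notin T$, the clause $C_v$ is strongly satisfied, and hence so are all the tests $C_{v,R}$.

For (b), the assignment weakly satisfies at least $U$ clauses. There are fewer than $K$ tests, so all its values lie in $F$. It therefore satisfies exactly $U$ guards, and fails to weakly satisfy at most $Nb$ tests. Let $T$ be the set of vertices $v$ such that $C_v$ has a false literal. The value of $x_e$ cannot lie in all of $S_1,\dots,S_k$, so $T$ is a vertex cover. For $v\in T$, apply (K3) to the non-empty set of edges whose literals in $C_v$ are false. It shows that $C_{v,R}$ has an odd number of false literals for at least $(\frac12-\epsilon)N$ members $R$ of $\cR$. Hence the weight of $T$ is at most $b/(\frac12-\epsilon)$.
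\end{proof}

We first deduce the dichotomy.

\thmMain*

\begin{proof}
If $h(\cS)=2$, apply Theorem~\ref{thm:alg}.

Suppose that $h=h(\cS)\geq3$, so that some peak has an obstruction of size $h$. Apply Lemma~\ref{lem:reduction} with $k=h$ and $\epsilon=1/20$. By (a), we have $\rho\geq U+N(W-\tau)$. By (b) with $b=\tau$, any solution of $\maxandeven(\cS)$ yields a vertex cover of weight at most $\frac{20}9\tau$. This takes polynomial time when the weights are polynomially bounded integers.

Arbitrary weights are handled by scaling. Delete the vertices of weight zero together with their edges; we may assume that some edge remains. Compute $L\in[\tau,h\tau]$ by the usual $h$-approximation. Cap all weights at $3L$, and round them up to multiples of $L/(20h|V|)$. In this unit they are polynomially bounded integers, and the new optimum is at most $\frac{21}{20}\tau$. The cover that we find has new weight at most $\frac{20}9\cdot\frac{21}{20}\tau=\frac73\tau<3L$. So it contains no capped vertex, and its original weight is also at most $\frac73\tau$. As $\frac73<2.4$, the problem is \NP-hard by (K1).

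Finally, we show how to test whether $h(\cS)=2$. If $F_w$ and $F_{w'}$ intersect, then $F_w\cap F_{w'}=F_{w+w'}$. So every three-element set $X\subseteq D$ lies in a smallest peak $F^X$. An element $d$ is outside $F^X$ if and only if, for some $w\geq0$, all elements of $X$ maximise $w\cdot\phi$ and $w\cdot\phi(d)$ is at least one below the maximum. Thus $F^X$ can be computed by LP. We claim that $h(\cS)=2$ if and only if, for every such $X$, the sets $S\in\cS$ with $|S\cap X|\geq2$ have a common element in $F^X$.

Any two of these sets meet in $X$, so they include no obstruction of size at most two in $F^X$. If $h(\cS)=2$, they must then have a common element there. Conversely, let $S_1,\dots,S_r$ be an obstruction in a peak $F$, with $r\geq3$. Choose $d_i\in F\cap\bigcap_{j\neq i}S_j$ and let $X=\{d_1,d_2,d_3\}$. Every $S_j$ contains at least two elements of $X$, but the sets $S_j$ have no common element in $F^X\subseteq F$.
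\end{proof}

The same reduction, started from (K2), matches the constants of Theorem~\ref{thm:alg}.

\thmHard*

\begin{proof}
We have $\alpha(1-1/h)>\frac12$ and $1-\kappa/h>\frac12$. Choose $0<\epsilon<\frac14$ so small that
\[
\alpha\Bigl(1-\frac1h-\epsilon\Bigr)\geq\frac12+2\epsilon
\qquad\text{and}\qquad
1-\kappa\Bigl(\frac1h+\epsilon\Bigr)\geq\frac12+2\epsilon.
\]
Take a peak $F$ with an obstruction of size $h$, and apply Lemma~\ref{lem:reduction} to an $h$-uniform hypergraph from (K2), so that $W=n$.

Consider the assignment from part (a) of the lemma. Its guards contribute $U$ to the expressions that define $A(\alpha)$ and $B(\kappa)$. A strongly satisfied test, whether unit or not, contributes at least $\alpha$ to the first and exactly $1$ to the second. Any other test contributes $0$ to the first and at least $1-\kappa$ to the second. Hence
\begin{equation}\label{eq:targets}
A(\alpha)\geq U+\alpha N(W-\tau),\qquad B(\kappa)\geq U+N(W-\kappa\tau).
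\end{equation}
If $\tau\leq(1/h+\epsilon)W$, then both right-hand sides are at least $U+(\frac12+2\epsilon)NW$. By (b) with $b=(\frac12-2\epsilon)W$, an assignment that meets either target then yields a vertex cover of weight at most
\[
\frac{1-4\epsilon}{1-2\epsilon}\,W\leq(1-2\epsilon)W.
\]
No such cover exists if $\tau\geq(1-\epsilon)W$. So an algorithm for either target distinguishes the two cases of (K2).

If $D$ has an obstruction of size $h$, take $F=D$. Then $U=0$, $m=NW$ and $\rho\geq N(W-\tau)$. The lower bounds in~\eqref{eq:targets} thus hold for $\alpha\rho$ and $m-\kappa(m-\rho)$ as well, and the same argument applies.
\end{proof}

\section{Conclusions}

We have classified \maxandeven{} over all finite domains and all families of literals. Tractability does not require half-integrality: it holds precisely when the literals have the Helly property on every set to which unit clauses can confine a variable, unless $\textsf{P}=\NP$. When this property fails, the Helly number gives the optimal approximation factors in the sense of Theorem~\ref{thm:hard}.

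Three questions are left open. First, our reduction uses clauses of unbounded length, and we have not classified the problem for each fixed length. Second, when the largest obstructions occur only in proper peaks, a better ratio might be possible if some loss is allowed on unit clauses. Third, over larger domains, allowing several literals on the same variable in one clause gives a more general problem, to which Lemma~\ref{lem:round} does not apply.

\begin{thebibliography}{DGKR05}

\bibitem[BHM00]{BHM}
B.~Beckert, R.~H\"ahnle, and F.~Many\`a.
The 2-SAT problem of regular signed CNF formulas.
In \emph{Proc.\ ISMVL}, 2000.

\bibitem[BK10]{BK}
N.~Bansal and S.~Khot.
Inapproximability of hypergraph vertex cover and applications to scheduling problems.
In \emph{Proc.\ ICALP}, 2010.

\bibitem[BTV99]{BTV}
D.~Bertsimas, C.-P. Teo, and R.~Vohra.
On dependent randomized rounding algorithms.
\emph{Oper.\ Res.\ Lett.}, 24, 1999.

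\bibitem[CCHS10]{CCHS}
V.~Chepoi, N.~Creignou, M.~Hermann, and G.~Salzer.
The Helly property and satisfiability of Boolean formulas defined on set families.
\emph{European J.\ Combin.}, 31, 2010.

\bibitem[DGKR05]{DGKR}
I.~Dinur, V.~Guruswami, S.~Khot, and O.~Regev.
A new multilayered PCP and the hardness of hypergraph vertex cover.
\emph{SIAM J.\ Comput.}, 34, 2005.

\bibitem[DPS09]{DPS}
M.~C. Dourado, F.~Protti, and J.~L. Szwarcfiter.
Complexity aspects of the Helly property: graphs and hypergraphs.
\emph{Electron.\ J.\ Combin.}, Dynamic Survey DS17, 2009.

\bibitem[Kho02]{Khot}
S.~Khot.
On the power of unique 2-prover 1-round games.
In \emph{Proc.\ STOC}, 2002.

\bibitem[KM26]{KM}
Karthik C.~S. and D.~Minzer.
Improved multilayered PCPs and hypergraph vertex cover.
arXiv:2609.06775, 2026.

\bibitem[KR08]{KR}
S.~Khot and O.~Regev.
Vertex cover might be hard to approximate to within $2-\epsilon$.
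\emph{J.\ Comput.\ Syst.\ Sci.}, 74, 2008.

\bibitem[MR96]{MR}
M.~V. Marathe and S.~S. Ravi.
On approximation algorithms for the minimum satisfiability problem.
\emph{Inform.\ Process.\ Lett.}, 58, 1996.

\bibitem[NN93]{NN}
J.~Naor and M.~Naor.
Small-bias probability spaces: efficient constructions and applications.
\emph{SIAM J.\ Comput.}, 22, 1993.

\bibitem[N\v{Z}25a]{NZ-even}
T.-V. Nakajima and S.~\v{Z}ivn\'y.
Maximum And- vs.\ Even-SAT.
In \emph{Proc.\ APPROX}, 2025. arXiv:2409.07837.

\bibitem[N\v{Z}25b]{NZ-graphs}
T.-V. Nakajima and S.~\v{Z}ivn\'y.
A dichotomy for maximum PCSPs on graphs.
arXiv:2406.20069.

\bibitem[Ope26]{OpenAI}
OpenAI.
The Unique Games Theorem.
Preprint, \url{https://github.com/openai/math}, September 2026.

\bibitem[Rag08]{Raghavendra}
P.~Raghavendra.
Optimal algorithms and inapproximability results for every CSP?
In \emph{Proc.\ STOC}, 2008.

\end{thebibliography}

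\end{document}
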